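\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{goal}{Goal}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\DynFOar}{\ensuremath{\textsc{DynFO}(\leq,+,\times)}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Ex}{\mathbb{E}}

\title{Dynamic Maximal Independent Sets\\ with First-Order Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article shows that a maximal independent set of a graph can be
maintained by first-order update formulas, that is, deterministically and in
constant parallel time per change. A single change may replace the
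neighbourhoods of polylogarithmically many nodes. The polylogarithmic bound is
optimal, already for insertions of edges. As consequences, maximal matchings,
$(\text{degree}+1)$-colourings and repairs of databases under functional
dependencies can be maintained under changes of polylogarithmic size. For
maximal matchings, the best known updates for such changes had depth
$O(\log\log n)$.

The proof has two ingredients. The first is a small family of maximal
independent sets such that, whichever nodes are touched in the near future, one
member needs only a small repair. The second is a first-order definition of a
maximal independent set in graphs of polylogarithmic size.

If edges change one at a time, no built-in arithmetic is needed.
Alternatively, given precomputation, conjunctive queries with negation suffice
as update formulas.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

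When a large input changes in a few places, one would like to adapt a known
solution instead of computing a new one. Dynamic complexity theory, going back
to Dong and Su \cite{DS93} and to Patnaik and Immerman \cite{PI97}, asks when
first-order logic is strong enough for this. A dynamic program stores auxiliary
relations, among them the solution, and redefines them by first-order formulas
after every change. The problems that have such a program form the class
\DynFO. If the formulas may use built-in arithmetic, the class is called
\DynFOar, and an update is the same as a computation by uniform circuits of
constant depth and polynomial size.

Such programs exist for reachability in directed graphs \cite{DKMSZ18} and for
all monadic second-order properties of graphs of bounded treewidth
\cite{DMSVZ19}. For some problems, including undirected reachability
\cite{DKMTVZ20} and regular languages \cite{TVZ23}, polylogarithmically many
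tuples may even change at once.

We study the problem of maintaining a \emph{maximal independent set} (MIS), a
set of pairwise non-adjacent nodes to which no node can be added. It is one of
the basic problems of parallel computation. The greedy algorithm solves it, but
computing the greedy solution is P-complete \cite{Cook85}. The algorithms that
find some MIS in polylogarithmic parallel time \cite{KW85,Luby86,ABI86} have
become standard tools, and maximal matching and greedy colouring reduce to the
problem. In databases, the repairs of an instance that violates functional
dependencies are the maximal independent sets of its conflict graph
\cite{CM05}.

That a maximal \emph{matching} can be maintained under single-edge changes was
among the first results on \DynFO{} \cite{PI97}. There, a change frees at most
two nodes. For independent sets, one change can force linearly many nodes to
enter or leave the solution \cite{AOSS18}, and the freed nodes can induce an
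arbitrary graph. To our knowledge, no updates of constant depth have been known
for this problem.

\begin{goal}
Decide whether a maximal independent set can be maintained in \DynFO.
\end{goal}

For larger changes, even the case of matchings is unresolved. Datta, Khan,
Mukherjee, Tschirbs, Vortmeier and Zeume maintain a maximal matching under
polylogarithmically many edge changes with circuits of depth $O(\log\log n)$.
For constant depth, their overview records only changes of constant size
\cite[Table~1]{DKMTVZ24}.

\begin{goal}
Determine how large the changes can be under which maximal independent sets and
maximal matchings are maintainable in \DynFOar.
\end{goal}

\paragraph{Contributions.}
Both goals are achieved.
\begin{itemize}
\item An MIS can be maintained in \DynFOar{} under changes that arbitrarily
rewire polylogarithmically many nodes (Theorem~\ref{thm:main}).
\item Repairs under binary denial constraints, maximal matchings and
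$(\text{degree}+1)$-colourings can be maintained under changes of
polylogarithmically many tuples (Theorem~\ref{thm:applications}). For
colourings, \cite{DKMTVZ24} handles such changes with $\delta+1$ colours when
the degree is bounded by a constant $\delta$.
\item Neither an MIS nor a maximal matching can be maintained under larger
changes (Theorem~\ref{thm:lower}).
\end{itemize}
For single-edge changes, weaker programs are enough.
\begin{itemize}
\item An MIS can be maintained in \DynFO{} without built-in relations
(Theorem~\ref{thm:plain}).
\item With precomputation, it can be maintained by conjunctive queries with
negation (Theorem~\ref{thm:cq}).
\end{itemize}

\paragraph{Choice of setting.}
The node set is fixed and the graph is initially edgeless, as in \cite{PI97}.
A graph usually has many maximal independent sets. As is customary for
spanning forests and matchings, the program may maintain any of them, and its
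choice may depend on the history. All programs are deterministic and correct
after every sequence of changes.

We measure a change by the number of nodes that cover the changed edges. This
is more general than counting edges. It is needed for the applications, since
one new fact in a database can create many edges of the conflict graph.

\paragraph{Related work.}
Dynamic MIS has been studied in the distributed setting \cite{CHK16} and in the
sequential setting \cite{AOSS18}. Randomised sequential algorithms achieve
polylogarithmic update time against an oblivious adversary \cite{BDHSS19,CZ19}.
For adaptive adversaries see \cite{CFZ26}, and for parallel batch updates see
\cite{BBDFL26}. The sequential and parallel algorithms aim at little work per
change, whereas we allow polynomial work and ask for constant depth.

Our proofs use several known ideas. Spreading a static computation over many
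update steps was introduced to dynamic complexity in \cite{DMSVZ19}. Solving an
instance of polylogarithmic size within one step is the small-structure
technique of \cite{DKMTVZ20,TVZ23,DKMTVZ24}. For constant depth it covers
$\mathrm{SAC}^1$, a class in which no way to compute an MIS is known. We bridge
this gap with the analysis of the randomised greedy algorithm by Yoshida,
Yamamoto and Ito \cite{YYI09}. Further sources are named where they are used.

\paragraph{Outline.}
Section~\ref{sec:setting} contains the definitions and three standard tools.
The main theorem is proved in Section~\ref{sec:main}. Its applications and the
lower bound follow in Section~\ref{sec:consequences}, and the results for
single-edge changes in Section~\ref{sec:weaker}. Section~\ref{sec:discussion}
lists open questions.

\section{Dynamic setting}\label{sec:setting}

Graphs are undirected and have no loops. For a set $X$ of nodes, $G[X]$ is the
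subgraph induced by $X$, and $G-X$ results from deleting the nodes of $X$. The
set $N_G[X]$ consists of $X$ and all its neighbours; we drop the index when the
graph is clear. Logarithms are to base~$2$. Until Section~\ref{sec:weaker}, the
domain is $V=\{0,\dots,n-1\}$, and a \emph{formula} is a first-order formula
that may use $\leq$, $+$ and $\times$ on~$V$.

\begin{definition}[Change]
A \emph{change} to a graph $(V,E)$ is a pair $(E',F)$ of a new edge relation
and a set $F\subseteq V$ such that $(V,E)-F=(V,E')-F$. Its \emph{width} is
$|F|$.
\end{definition}

Inserting or deleting $s$ edges is a change of width at most $2s$, with the
endpoints of these edges as $F$.

\begin{definition}[Dynamic program]
A \emph{dynamic program} has finitely many auxiliary relation symbols, each
with an \emph{initialisation formula} and an \emph{update formula}. The
initialisation formulas define the auxiliary relations for the edgeless graph.
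Upon a change $(E',F)$, the update formulas define the new auxiliary relations
from the old ones and from $E$, $E'$ and $F$.

The program \emph{maintains an MIS} under a class of changes if a designated
unary auxiliary relation is an MIS of the current graph after every sequence of
such changes. We then say that an MIS can be maintained in \DynFOar.
\end{definition}

Maintaining solutions of other problems is defined in the same way.

\begin{example}\label{ex:naive}
Let $H$ be any graph. Take two disjoint copies of $H$, a node $z$ adjacent to
all nodes of the first copy, and a node $z'$ adjacent to all nodes of the
second. Then $\{z,z'\}$ is an MIS. After the insertion of the edge $\{z,z'\}$,
every MIS contains an MIS of one of the copies. The old solution says nothing
about this graph, so the program must have prepared for the change.
\end{example}

Formulas can access the bits of a domain element, and they can do arithmetic on
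tuples of fixed length \cite{Imm99}. We also need the following facts. A CRAM
is a parallel random access machine with concurrent reads and writes; ours
always have polynomially many processors.

\begin{lemma}\label{lem:tools}
Let $c\in\mathbb{N}$.
\begin{enumerate}[(a)]
\item \textup{\cite[Corollary~3]{TVZ23}} For every query on ordered structures
that is computable in logarithmic space, there is a formula that evaluates the
query on the substructure induced by any given set of at most $\log^c n$
elements.
\item \textup{\cite{DLM07}} There is a formula that expresses $|X|\geq y$, for
all $X\subseteq V$ and all $y\leq\log^c n$.
\item \textup{\cite[Theorem~5.2]{Imm99}} If a query is computed by a CRAM in
time $O(\log^c n)$, then there is a formula $\theta$ over the input relations
and one further relation $R$ with the following property. The sequence
$R^0=\emptyset$, $R^{i+1}=\theta(R^i)$ becomes constant after $O(\log^c n)$
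steps, and a formula defines the query from the input and the limit.
\end{enumerate}
\end{lemma}

For every constant $n_0$, one formula defines the lexicographically first MIS
of all ordered graphs with at most $n_0$ nodes. We therefore assume throughout
that $n$ is sufficiently large.

\section{Maintaining maximal independent sets}\label{sec:main}

This section proves the main result.

\begin{theorem}\label{thm:main}
For every $c\in\mathbb{N}$, a maximal independent set can be maintained in
\DynFOar{} under changes of width at most $\log^c n$.
\end{theorem}

We first describe the two techniques behind the theorem. The first one repairs
an independent set that leaves only few nodes undominated.

\begin{proposition}\label{prop:small}
For every $c\in\mathbb{N}$ there is a formula that defines an MIS of $G[W]$,
for every graph $G=(V,E)$ and every $W\subseteq V$ with $|W|\leq\log^c n$.
\end{proposition}

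In particular, for every $\varepsilon>0$, an MIS of a graph with $m$ nodes can
be computed by circuits of constant depth and size $2^{O(m^\varepsilon)}$.

The second technique ensures that such a repair is always enough. It provides
several solutions in advance. In each of them, the nodes whose loss could be
expensive are collected in a core, and no node belongs to many cores.

\begin{definition}[Spare family]
A \emph{$(K,h)$-spare family} for a graph $G$ consists of maximal independent
sets $I_0,\dots,I_{K-1}$ of $G$ and \emph{cores} $X_j\subseteq I_j$ such that
\begin{enumerate}[(i)]
\item every node lies in $X_j$ for at most $h$ indices $j$, and
\item for every $j$, all degrees in $G-N[X_j]$ are smaller than $K$.
\end{enumerate}
\end{definition}

\begin{example}
In a clique with at least $K$ nodes, every MIS is a singleton and is destroyed
by touching one node. The sets $I_j=X_j=\{j\}$ form a $(K,1)$-spare family. In
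a star with at least $K$ leaves, one can let every $I_j$ be the set of all
leaves and let $X_j$ consist of the $j$th leaf. Thus the solutions may overlap
heavily, as long as the cores do not.
\end{example}

Let $b(n)=\lceil\log n\rceil+2$ and $h(n)=32\,b(n)^2$.

\begin{proposition}\label{prop:spare}
Given a graph with $n$ nodes and a number $K$ with $1\leq K\leq n$, a CRAM can
compute a $(K,h(n))$-spare family in time $O(\log^3 n)$.
\end{proposition}

It is essential that neither $h(n)$ nor the running time depends on $K$. We can
therefore choose $K$ so large that some core is missed by all changes that
arrive while the family is being computed.

The next two subsections prove the two propositions. The third one combines
them.

\subsection{Small graphs}\label{sec:small}

Fix $c\geq 1$. Let $g$ be the largest power of two with
$g^{20}\leq\lfloor\log n\rfloor$, and let $a=21c$. For large $n$ we have
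$\log^c n\leq g^a$. A bit string of length $g^{20}$ fits into one domain
element, so formulas can quantify over such strings.

Proposition~\ref{prop:small} follows from a step that lowers almost all degrees
by a factor of $g$.

\begin{lemma}\label{lem:reduce}
For every $i\in\{1,\dots,a\}$ there is a formula with the following property.
If $|W|\leq g^a$ and $H=G[W]$ has maximum degree at most $g^i$, then the
formula defines an independent set $J$ of $H$ such that at most $|W|/g$ nodes
have degree greater than $g^{i-1}$ in $H-N[J]$.
\end{lemma}

The remaining nodes of high degree are postponed, in the manner of the layered
algorithm of Barenboim and Elkin \cite{BE10}.

\begin{proofof}{Proposition~\ref{prop:small}}
By induction on $i\leq a$, we construct a formula that defines an MIS of $G[W]$
whenever $|W|\leq g^a$ and $G[W]$ has maximum degree at most $g^i$. The case
$i=a$ is the proposition. For $i=0$, take all nodes of $W$ that have no smaller
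neighbour in $W$.

Let $i\geq1$ and $W_0=W$. Given $W_j$, let $J_j$ be the set that
Lemma~\ref{lem:reduce} defines for $W_j$, and let $W_j'=W_j\setminus N[J_j]$.
Let $L_j$ consist of the nodes of degree at most $g^{i-1}$ in $G[W_j']$. By
induction, an MIS $J'_j$ of $G[L_j]$ is definable. Put
$W_{j+1}=W_j'\setminus N[J_j']$.

The set $W_{j+1}$ is contained in $W_j'\setminus L_j$, so
$|W_{j+1}|\leq|W_j|/g$. Hence $W_{a+1}$ is empty. The union of all $J_j$ and
$J_j'$ with $j\leq a$ therefore dominates $W$. It is independent, since each of
these sets is independent and is chosen among nodes that the earlier ones do
not dominate. As $a$ is constant, the union is defined by a formula.
\end{proofof}

We now prepare the proof of Lemma~\ref{lem:reduce}. The idea is to run the
randomised greedy algorithm on a sample of the nodes and to keep only those
chosen nodes whose membership has a short certificate. A similar truncation is
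used in \cite{DMM24}, and ranks of limited independence are used for local
simulations in \cite{ARVX12}. Here both a certificate and the random seed have
to fit into a single domain element.

For the rest of this subsection, neighbourhoods are taken in $H$. Let
\[
m=|W|,\qquad d=g^i,\qquad p=\min\{1,g^3/d\}.
\]
Then $pd\leq g^3$, and either $p=1$ or $p\leq 1/2$.

A \emph{ranking} is a map $\rho\colon W\to[0,1)$. A node $v$ is \emph{active}
if $\rho(v)<p$. The set $A$ of active nodes is ordered by rank, with ties broken
by $\leq$. Let $\Gamma$ be the greedy MIS of $H[A]$ for this order. That is, an
active node is in $\Gamma$ if and only if it has no earlier neighbour
in~$\Gamma$.

Membership in $\Gamma$ can be decided by the following recursive procedure
\cite{NO08,YYI09}. For $v\in A$, the procedure $\Test(v)$ calls $\Test(w)$ for
the earlier active neighbours $w$ of $v$, in increasing order. It returns
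``no'' as soon as one of these calls returns ``yes''. If none does, it returns
``yes''. Let $C(v)$ be the set of all nodes on which $\Test$ is called during
$\Test(v)$, including $v$. We use the following bound as a black box.

\begin{lemma}[Yoshida, Yamamoto and Ito {\cite[Theorem~2.1]{YYI09}}]
\label{lem:yyi}
If the nodes of a graph with $m'$ nodes and $e'$ edges are ordered uniformly at
random, and $\Test$ is run on the whole graph, then
$\Ex\sum_v|C(v)|\leq m'+e'$.
\end{lemma}

For an arbitrary node $u\in W$, let
\[
S(u)=\bigcup_{v\in N[u]\cap A}C(v)
\qquad\text{and}\qquad
Z(u)=N[S(u)\cup\{u\}].
\]
To find out whether $u\in N[\Gamma]$, one runs $\Test$ on all nodes of
$N[u]\cap A$. This inspects only nodes of $Z(u)$. We call $u$ \emph{easy} if
$|S(u)|<g^9$ and $|Z(u)\cap A|\leq g^{13}$. An ordered pair $(u,v)$ of adjacent
nodes is \emph{settled} if $u$ and $v$ are easy and at least one of them is in
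$N[\Gamma]$. There are at most $md$ ordered pairs of adjacent nodes.

\begin{lemma}\label{lem:independent}
If the ranks are independent and uniform in $[0,1)$, then the expected number
of unsettled pairs is at most $7md/g^3$.
\end{lemma}

\begin{proof}
The number of unsettled pairs is at most the degree sum of $H-N[\Gamma]$ plus
$2d$ times the number of nodes that are not easy. We bound the two terms
separately.

The first bound is the known residual sparsity of the greedy algorithm (cf.\
\cite{BFS12,ACGMW15}). If $p=1$, then $H-N[\Gamma]$ is empty. Let $p<1$. The
set $A$ and its order can also be generated as follows. Scan all nodes in
uniformly random order, and make each node active by tossing a coin with
success probability $p$. The set $\Gamma$ is built during the scan.

Fix a node $u$. Call a toss \emph{relevant} if it is made for a neighbour of
$u$ that, at this moment, has no neighbour in $\Gamma$. Whether a toss is
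relevant is known before it is made. If $u\notin N[\Gamma]$ in the end, then
all relevant tosses have failed, and the toss of every neighbour of $u$ in
$H-N[\Gamma]$ was relevant. So $u$ contributes to the degree sum at most the
number of relevant tosses before the first successful one. This number has
expectation at most $1/p$. The expected degree sum is thus at most
$m/p=md/g^3$.

For the second term, note that $H[A]$ has $pm$ nodes and at most $p^2md/2$
edges in expectation. Given $A$, its order is uniform. Every node lies in at
most $d+1\leq2d$ sets $N[u]$, so Lemma~\ref{lem:yyi} yields
\[
\Ex\sum_{u\in W}|S(u)|\;\leq\;2d\Big(pm+\frac{p^2md}{2}\Big)
\;\leq\;m(2g^3+g^6)\;\leq\;2mg^6 .
\]
Hence the expected number of nodes with $|S(u)|\geq g^9$ is at most $2m/g^3$.
The probability that some set $N[x]$ contains at least $g^4$ active nodes is at
most
\[
m\binom{2d}{g^4}p^{g^4}\;\leq\;g^a\,(2e/g)^{g^4}\;\leq\;g^{-3}.
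\]
If this does not happen, then every node with $|S(u)|<g^9$ is easy. In
expectation, at most $3m/g^3$ nodes are therefore not easy, and the second term
is at most $6md/g^3$.
\end{proof}

Next we reduce the amount of randomness. Let $q=g^{2a+3}$ and $k=g^{13}$, and
let $D=\{0,1/q,\dots,(q-1)/q\}$. Note that $p$ is a multiple of $1/q$.

\begin{lemma}\label{lem:limited}
If the ranks are $3k$-wise independent and uniform in $D$, then the expected
number of unsettled pairs is at most $9md/g^3$.
\end{lemma}

\begin{proof}
First consider fully independent ranks in $D$. They arise from independent
ranks in $[0,1)$ by rounding down. Rounding does not change $A$. It changes the
order only if two rounded ranks coincide, which has probability at most
$m^2/q\leq g^{-3}$. By Lemma~\ref{lem:independent}, the expected number of
unsettled pairs is at most $8md/g^3$.

Now fix an adjacent pair $(u,v)$. It suffices to show that passing from full to
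$3k$-wise independence lowers the probability that $(u,v)$ is settled by at
most $g^{-3}$.

Let $\rho\colon W\to D$ be a ranking that settles $(u,v)$, let $A$ be its set
of active nodes, and let $Z=Z(u)\cup Z(v)$. The \emph{cell} of $\rho$ is the
set of all rankings $\rho'\colon W\to D$ that agree with $\rho$ on $Z\cap A$
and make all nodes of $Z\setminus A$ inactive. Under such a $\rho'$, the same
nodes of $N[\{u,v\}]$ are active, and the runs of $\Test$ on them are the same
as under $\rho$. So $\rho'$ settles $(u,v)$, yields the same set $Z$, and has
the same cell. The event that $(u,v)$ is settled is therefore a disjoint union
of cells. We show that each cell keeps a fraction of at least $1-g^{-3}$ of its
probability.

Let $z=|Z\setminus A|$. Since $u$ and $v$ are easy,
\[
|Z\cap A|\leq2k\qquad\text{and}\qquad
pz\leq p\cdot2g^9\cdot2d\leq4g^{12}.
\]
Under both distributions, the ranks on $Z\cap A$ have the prescribed values
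with probability $q^{-|Z\cap A|}$. If $p=1$, then $z=0$ and we are done. Let
$p\leq1/2$ and condition on these values. Under full independence, all nodes of
$Z\setminus A$ are inactive with probability
\[
(1-p)^z\;\geq\;4^{-pz}\;\geq\;2^{-8g^{12}}.
\]
Under the other distribution, their ranks are still uniform and $k$-wise
independent. By the Bonferroni inequalities, both conditional probabilities lie
between the partial sums of $\sum_j(-1)^j\binom zjp^j$ that end at $j=k-1$ and
at $j=k$. They thus differ by at most
\[
\binom zkp^k\;\leq\;(epz/k)^k\;\leq\;(4e/g)^k\;\leq\;2^{-g^{13}} .
\]
The relative error is at most $2^{8g^{12}-g^{13}}\leq g^{-3}$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:reduce}}
The number $q$ is a power of two and at least $m$. Identify $D$ with the field
of $q$ elements, and assign the $j$th field element to the $j$th node of $W$. A
\emph{seed} is a polynomial of degree less than $3k$ over this field. Its
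values form a ranking, and for a random seed the ranks are uniform and
$3k$-wise independent. A seed has $3k\log q\leq g^{20}$ bits.

Fix a seed. A \emph{certificate} for a node $v$ is a pair $(P,O)$ of sets of
active nodes with $v\in P$ and $|P|+|O|\leq g^9$ such that
\begin{itemize}
\item every earlier active neighbour of a node in $P$ is in $O$, and
\item every node in $O$ has an earlier neighbour in $P$.
\end{itemize}
Let $J$ be the set of nodes that have a certificate. An induction along the
order of $A$ shows that $P\subseteq\Gamma$ and $O\cap\Gamma=\emptyset$ for
every certificate. Hence $J\subseteq\Gamma$, and $J$ is independent.

Conversely, let $u\in N[\Gamma]$ be easy, and choose $v\in N[u]\cap\Gamma$.
Then $C(v)\subseteq S(u)$ has fewer than $g^9$ elements, and
$(C(v)\cap\Gamma,\,C(v)\setminus\Gamma)$ is a certificate for $v$. Thus
$u\in N[J]$. It follows that every adjacent pair of $H-N[J]$ is unsettled.

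By Lemma~\ref{lem:limited}, there is a seed for which $H-N[J]$ has degree sum
at most $9md/g^3\leq md/g^2$. For this seed, at most $m/g$ nodes of $H-N[J]$
have degree greater than $d/g$. Call a seed with the latter property
\emph{good}.

It remains to check definability. If nodes are named by their positions in $W$,
a certificate has $O(g^9\log g)\leq g^{20}$ bits. So seeds and certificates are
domain elements. Their bits form unary relations on
$\{0,\dots,\lfloor\log n\rfloor-1\}$. On the substructure induced by these
positions and $W$, a certificate can be verified in logarithmic space. Indeed,
field elements have $O(\log g)$ bits, an irreducible polynomial for the field
can be found by exhaustive search, and ranks can be computed by Horner's rule.
By Lemma~\ref{lem:tools}(a), the verification is expressed by a formula.

Hence $J$ is definable from the seed, by an existential quantifier over
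certificates. A second application of Lemma~\ref{lem:tools}(a) counts the nodes
of high degree in $H-N[J]$, so the good seeds are definable. The desired
formula defines $J$ for the least good seed.
\end{proofof}

\subsection{Spare solutions}\label{sec:spare}

We first verify that spare families serve their purpose. Keeping several
structures, of which one avoids all failures, is a familiar approach to fault
tolerance (see, e.g., \cite{WY13}). In our case only the core can be expected
to avoid them.

\begin{lemma}\label{lem:repair}
Let $(I_j,X_j)_{j<K}$ be a $(K,h)$-spare family for $G$. Let $G'$ be a graph
and $F$ a set with $G'-F=G-F$ and $|F|\,h<K$. Then $X_j\cap F=\emptyset$ for
some $j$. For every such $j$, the set $I_j\setminus F$ is independent in $G'$,
and at most $|F|\,K$ nodes of $G'$ lie outside $N_{G'}[I_j\setminus F]$.
\end{lemma}

\begin{proof}
The set $F$ meets at most $|F|\,h<K$ cores, so $j$ exists. The set
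$I_j\setminus F$ is independent in $G-F=G'-F$.

Let $u\notin F$ be a node of $G'$ outside $N_{G'}[I_j\setminus F]$. Then $u$ is
a node of $G$, it is not in $I_j$, and all its $G$-neighbours in $I_j$ lie in
$F$. As $X_j\cap F=\emptyset$, this implies $u\notin N_G[X_j]$. By maximality
of $I_j$, the node $u$ has a $G$-neighbour $z\in I_j\cap F$. Since
$z\in I_j\setminus X_j$ and $I_j$ is independent, also $z\notin N_G[X_j]$. So
$u$ is adjacent to a node of $F$ in $G-N_G[X_j]$. There are at most $|F|(K-1)$
such nodes $u$. Together with the nodes of $F$, this gives the bound.
\end{proof}

To construct a spare family, we run $K$ copies of a marking algorithm with
pairwise independent choices, as in \cite{Luby86,ABI86}. All copies use the
same random labels, but each copy marks the nodes of its own label. As long as
degrees are large, there are more labels than copies, and no node is marked by
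two copies in the same round.

\begin{proofof}{Proposition~\ref{prop:spare}}
Let $b=b(n)$. The algorithm starts with $I_j=\emptyset$ for all $j<K$ and only
adds nodes. We write $G_j$ for the current graph $G-N[I_j]$.

There is one \emph{phase} for each $d=2^{b-2},2^{b-3},\dots,1$. At the start of
phase $d$, all graphs $G_j$ have maximum degree at most $d$. This holds
initially, as $2^{b-2}\geq n$. In phase $d$, a pair $(j,v)$ is \emph{heavy} if
$v$ is a node of degree greater than $d/2$ in $G_j$. The phase consists of
$32b$ rounds, which will eliminate all heavy pairs.

\emph{One round.} Regard the nodes as elements of the field with $2^b$
elements. For a pair $(\alpha,\beta)$ of field elements, let
$\ell(v)\in\{0,\dots,4d-1\}$ be given by the last $\log(4d)$ bits of
$\alpha v+\beta$. A node $v$ of $G_j$ is \emph{marked for $j$} if
$\ell(v)\equiv j\pmod{4d}$. It is added to $I_j$ if it is marked for $j$ and
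none of its neighbours in $G_j$ is. This keeps $I_j$ independent. The algorithm
uses the first pair $(\alpha,\beta)$ that minimises the number of heavy pairs
after the round.

\emph{Progress.} For a random pair $(\alpha,\beta)$, the labels are uniform and
pairwise independent. Let $(j,v)$ be heavy. For a neighbour $u$ of $v$ in
$G_j$, let $B_u$ be the event that $u$ is marked for $j$ and that no other
$G_j$-neighbour of $u$ or $v$ is marked for $j$. There are at most $2d$ such
other nodes, so
\[
\Pr[B_u]\;\geq\;\frac1{4d}-2d\cdot\frac1{(4d)^2}\;=\;\frac1{8d}.
\]
The events $B_u$ are disjoint, and there are more than $d/2$ of them. If $B_u$
occurs, then $u$ enters $I_j$ and $v$ leaves $G_j$. Thus $(j,v)$ ceases to be
heavy with probability at least $1/16$. No pair becomes heavy, since degrees do
not grow. The chosen pair $(\alpha,\beta)$ therefore leaves at most a fraction
$15/16$ of the heavy pairs. As $n^2(15/16)^{32b}<1$, none is left at the end of
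the phase, and all degrees are at most $d/2$.

After phase $1$ the graphs $G_j$ have no edges. Adding their nodes to $I_j$
makes $I_j$ maximal.

\emph{Cores.} Call phase $d$ \emph{early} if $4d\geq K$. The first phase is
early. Let $X_j$ be the value of $I_j$ after the last early phase $d^*$. In a
round of an early phase, a node $v$ can only be marked for $j=\ell(v)$. There
are fewer than $32b^2=h(n)$ rounds in total, which gives condition~(i). All
degrees in $G-N[X_j]$ are at most $d^*/2$. Since $d^*=1$ or $2d^*<K$, this
gives condition~(ii).

\emph{Time.} In each round, the $O(n^2)$ pairs $(\alpha,\beta)$ are tried in
parallel. Computing the labels, the degrees and the numbers of heavy pairs, and
selecting the best pair, takes time $O(\log n)$. There are $O(\log^2n)$ rounds.
\end{proofof}

\subsection{The dynamic program}\label{sec:program}

We apply Lemma~\ref{lem:tools}(c) to Proposition~\ref{prop:spare}. This yields
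a formula $\theta$, with $K$ as a parameter, and an integer $\kappa\geq1$ such
that a $(K,h(n))$-spare family is definable after
\[
T(n)=\kappa\,b(n)^3
\]
or more iterations of $\theta$.

The program starts this computation anew after every change, on a copy of the
current graph. It advances all running computations by one iteration per
change. A finished computation is out of date, but Lemma~\ref{lem:repair} and
Proposition~\ref{prop:small} account for all missed changes at once.

\begin{proofof}{Theorem~\ref{thm:main}}
Let $s=b(n)^c$, $T=T(n)$, $h=h(n)$ and $K=sTh+1$. These numbers are definable,
polylogarithmic and, for large $n$, smaller than $n$.

For every \emph{age} $\tau\in\{0,\dots,T\}$, the program stores an edge
relation $E_\tau$, a relation $R_\tau$ and a set $F_\tau$. The age is an
additional argument, so these are three auxiliary relations. They are initially
empty. Upon a change $(E',F)$, the new values are
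\begin{align*}
E_0'&=E', & R_0'&=\emptyset, & F_0'&=\emptyset,\\
E_{\tau+1}'&=E_\tau, & R_{\tau+1}'&=\theta(E_\tau,R_\tau), &
F_{\tau+1}'&=F_\tau\cup F\qquad(\tau<T).
\end{align*}
By induction on the number of changes, the following holds for every $\tau$.
\begin{enumerate}[(1)]
\item $(V,E_\tau)$ is the graph as it was $\tau$ changes ago. It is edgeless if
there have been at most $\tau$ changes.
\item $|F_\tau|\leq s\tau$, and $(V,E_\tau)-F_\tau=(V,E)-F_\tau$ for the
current edge relation~$E$.
\item If $E_\tau\neq\emptyset$, then $R_\tau$ is the result of $\tau$
iterations of $\theta$ on $(V,E_\tau)$.
\end{enumerate}

We show that a formula $\Phi$ defines an MIS of the current graph $G=(V,E)$
from $E$, $E_T$, $R_T$ and $F_T$. First, a $(K,h)$-spare family
$(I_j,X_j)_{j<K}$ for $(V,E_T)$ is definable. If $E_T\neq\emptyset$, this
follows from (3). Otherwise take $I_j=V$ and $X_j=\emptyset$.

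By (2) we have $|F_T|\,h<K$, so Lemma~\ref{lem:repair} applies. Let $j$ be the
least index with $X_j\cap F_T=\emptyset$, and let
\[
W=V\setminus N_G[I_j\setminus F_T].
\]
Then $|W|\leq sTK$, which is polylogarithmic. Proposition~\ref{prop:small}
defines an MIS $J$ of $G[W]$, and $(I_j\setminus F_T)\cup J$ is an MIS of $G$.

The designated relation is initialised to $V$. Its update formula results from
$\Phi$ by substituting $E'$ and the above definitions of $E_T'$, $R_T'$ and
$F_T'$.
\end{proofof}

\section{Applications and a lower bound}\label{sec:consequences}

A \emph{binary denial constraint} is a sentence
$\forall\vec x\,\forall\vec y\,\neg\big(R(\vec x)\wedge S(\vec y)\wedge
\gamma(\vec x,\vec y)\big)$, where $R$ and $S$ are database relations and
$\gamma$ is quantifier-free over $=$ and $\leq$. Keys and functional
dependencies have this form. A \emph{repair} of a database is an
inclusion-maximal subset of its facts that satisfies the given constraints
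\cite{CM05}.

We prove the following two theorems, which complete the second goal.

\begin{theorem}\label{thm:applications}
For every $c\in\mathbb{N}$, the following can be maintained in \DynFOar{} under
insertions and deletions of at most $\log^c n$ tuples:
\begin{enumerate}[(a)]
\item a repair of a database, for every fixed finite set of binary denial
constraints;
\item a maximal matching of a graph;
\item a proper colouring of a graph in which every node $v$ has a colour from
$\{0,\dots,\deg(v)\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $s(n)\leq n$. If an MIS or a maximal matching can be maintained in
\DynFOar{} under insertions of at most $s(n)$ edges, then
$s(n)\leq\log^{c}n$ for some $c$ and all large $n$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:applications}}
(a) Encode all possible facts by tuples in $V^r$, for a suitable constant $r$.
Call a tuple \emph{live} if it encodes a fact of the current database that does
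not violate a constraint on its own. Join two distinct live tuples by an edge
if their facts together violate a constraint. The live members of an MIS of
this graph form a repair. The graph is definable, and it is edgeless for the
empty database. Inserting or deleting a set $F$ of facts is a change of width
$|F|$ to it. So we can run the program of Theorem~\ref{thm:main} over the
domain $V^r$.

(b) Represent each edge by a pair $(u,v)$ with $u<v$. Maximal matchings are the
repairs for the constraint that no two distinct pairs share a node.

(c) Initially all nodes have colour $0$. After a change, let $B$ be the set of
endpoints of the changed edges. Nodes outside $B$ have the same neighbours as
before and keep their colours. For $v\in B$, let $d_v$ be the number of its
neighbours in $B$. Let $L(v)$ consist of the $d_v+1$ least colours that no
neighbour of $v$ outside $B$ has. Then $L(v)\subseteq\{0,\dots,\deg(v)\}$, and
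$L(v)$ is definable by Lemma~\ref{lem:tools}(b).

We now use the reduction from \cite{Luby86}. Form a graph on the pairs $(v,x)$
with $v\in B$ and $x\in L(v)$. Join distinct pairs with the same node, and join
$(u,x)$ and $(v,x)$ if $u$ and $v$ are adjacent. This graph has at most $|B|^2$
nodes, so Proposition~\ref{prop:small}, applied over the domain $V^2$, defines
an MIS of it. The MIS contains at most one pair for each node $v$. It also
contains at least one, because the neighbours of $v$ exclude at most $d_v$
colours from $L(v)$. These pairs give the new colours.
\end{proofof}

The lower bound follows the usual pattern for large changes (see
\cite{DKMTVZ24}): a single change sets up an instance of a problem that is hard
for circuits of constant depth.

\begin{proofof}{Theorem~\ref{thm:lower}}
Let $k=\lfloor s(n)^{1/3}\rfloor$; we may assume $k\geq2$. Let
$X,Y\subseteq\{1,\dots,k\}$. Identify $k^2$ of the nodes with the pairs over
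$\{1,\dots,k\}$. Starting from the edgeless graph, join all distinct pairs in
$X\times Y$ that agree in one component. This inserts at most $k^3\leq s(n)$
edges.

Restricted to $X\times Y$, an MIS is a maximal matching of the complete
bipartite graph between $X$ and a disjoint copy of $Y$. Such a matching covers
$X$ if and only if $|X|\leq|Y|$. In the case of maximal matchings, we insert
this bipartite graph directly.

The initial auxiliary relations depend only on $n$. Fixing a set $Y$ of size
$\lfloor k/2\rfloor$, the update formulas thus yield circuits of constant depth
and size $n^{O(1)}$ for the majority of $k$ bits. Such circuits have size
$2^{\Omega(k^{\varepsilon})}$, for some $\varepsilon>0$ that depends only on
the depth \cite{Has86}. Hence $k$, and with it $s(n)$, is polylogarithmic
in~$n$.
\end{proofof}

\section{Weaker update languages}\label{sec:weaker}

In this section, every change inserts or deletes one edge, and the update
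formulas receive its endpoints as parameters. We show that the program can then
be restricted in two different ways.

\begin{theorem}\label{thm:plain}
Under single-edge changes, an MIS can be maintained in \DynFO, that is, by
initialisation and update formulas without built-in relations.
\end{theorem}

A \emph{conjunctive query with negation} is an existentially quantified
conjunction of atoms and negated atoms.

\begin{theorem}\label{thm:cq}
If the initial auxiliary relations may be precomputed, then an MIS can be
maintained under single-edge changes, from an arbitrary initial graph, by update
formulas that are conjunctive queries with negation.
\end{theorem}

For the first theorem, call a node \emph{activated} if it has occurred in a
change. Etessami \cite{Ete98} showed that a program without built-in relations
can maintain the order in which nodes are activated, together with the
corresponding addition and multiplication (see also \cite{DKMSZ18}).

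\begin{proofof}{Theorem~\ref{thm:plain}}
Nodes that are not activated are isolated and are always put into the solution.
Identify the $m$ activated nodes with $0,\dots,m-1$. We run the program of
Section~\ref{sec:program} on them, with three adjustments. It keeps all ages
$\tau<m$. Each copy of the graph also records which nodes were activated when
it was taken. If there were $m'$ of them, then $\theta$ is evaluated over these
$m'$ nodes, with
\[
K=2\,T(2m')\,h(m')+1 .
\]

While $m$ is below a suitable constant, the solution is defined directly.
Otherwise $2T(m)<m/2$, and we use the copy of age $T(m)$. Each change activates
at most two nodes. So more than $T(m)$ changes have occurred, and this copy has
$m'\geq m-2T(m)>m/2>T(m)$ nodes. In particular, all ages up to $T(m)$ have been
available since it was taken, and $K\leq m'$ if the constant is large enough.

As $T(m')\leq T(m)$, the spare family of the copy is complete. Let $F$ be the
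set of nodes that have occurred in a change since the copy was taken. It
contains all nodes that were activated later, and $|F|\leq2T(m)\leq2T(2m')$.
Hence Lemma~\ref{lem:repair} applies. The number of undominated nodes is
polylogarithmic in $m$, and Proposition~\ref{prop:small}, evaluated over the
activated nodes, completes the solution.
\end{proofof}

For the second theorem we use two results of Zeume and Schwentick \cite{ZS17}.
The first is that every program with existential update formulas has an
equivalent program whose update formulas are conjunctive queries with negation.
The second is their \emph{squirrel technique}, by which they maintain
first-order queries with existential formulas: each subformula is stored for
all short sequences of future changes. It applies to our formula $\Phi$, because
the relations that $\Phi$ reads are known a few steps in advance.

\begin{proofof}{Theorem~\ref{thm:cq}}
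In \cite{ZS17}, a change concerns one tuple. To match this, we regard distinct
nodes $u,v$ as adjacent if the input relation contains $(u,v)$ or $(v,u)$. By
the first result above, it suffices to give existential update formulas.
Arithmetic and all other relations that depend only on $n$ are precomputed and
never change.

Every first-order formula can be written as $Q_1\cdots Q_e\,\psi$, where $\psi$
is quantifier-free and each $Q_i$ is a negation or a single existential
quantifier. We use ages up to $L=b(n)^4$, and we let $K=2Lh(n)+1$.

\emph{The static computations.} Write $\theta=Q_1\cdots Q_e\,\psi$. Each copy
of the graph now carries relations $S_0,\dots,S_e$, where $S_0$ takes the role
of $R$. When the copy passes to the next age, these relations are replaced
simultaneously by
\[
S_e'=\psi(S_0)\qquad\text{and}\qquad S_{i-1}'=Q_i\,S_i\quad(1\leq i\leq e).
\]
Thus $e+1$ steps apply $\theta$ once to $S_0$. From age $(e+1)T(n)$ on, the
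relations are passed on unchanged. The previous age is accessed by an
existential quantifier and the successor relation. So all these update formulas
are existential.

\emph{The solution.} As in Section~\ref{sec:program}, a formula
$\Phi=P_1\cdots P_f\,\chi$ in the above form defines an MIS from $E$, $E_L$,
$R_L$ and $F_L$. Let $n$ be so large that $(e+1)T(n)+f+1\leq L$. We store the
ages $L-f-1,\dots,L$ under relation symbols of their own.

Let $\sigma$ be a sequence of $i\leq f+1$ operations, each an insertion or a
deletion, and let $\vec u$ list the nodes to which they are applied. After
these changes, $E_L$ and $R_L$ will be the present $E_{L-i}$ and $R_{L-i}$. The
set $F_L$ will consist of the present $F_{L-i}$ and the nodes in $\vec u$.
Hence the future values of $E$, $E_L$, $R_L$ and $F_L$ have quantifier-free
definitions in the present state, with parameters $\vec u$.

For every $\sigma$ of length $i\leq f$, the program stores a relation
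$A_\sigma$. It contains $(\vec u,\vec x)$ if $P_{i+1}\cdots P_f\,\chi$ would
hold for $\vec x$ after the changes $\sigma(\vec u)$. For the empty sequence,
this is the desired MIS. Suppose that the change $\delta(\vec v)$ actually
occurs. If $i<f$, then the new $A_\sigma$ results from applying $P_{i+1}$ to
the old relation $A_{\delta\sigma}(\vec v,\vec u,\cdot)$. This is a negated
atom or an existentially quantified atom. If $i=f$, then the new $A_\sigma$ is
the value of $\chi$ after the $f+1$ changes $\delta(\vec v)\,\sigma(\vec u)$,
which has a quantifier-free definition.

The precomputation fills all ages as if the initial graph had been unchanged
for $L$ steps, and it gives the relations $A_\sigma$ their intended values. For
the finitely many remaining $n$, we apply the same construction of relations
$A_\sigma$ to a formula over $E$ and $\leq$ that defines the lexicographically
first MIS. A precomputed bit selects between the two solutions.
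\end{proofof}

\section{Discussion and Future Work}\label{sec:discussion}

We have shown that maximal independent sets and maximal matchings can be
maintained by first-order formulas under changes of polylogarithmic size, and
not under larger ones. The program does not adapt its previous answer. It
repairs one of several solutions that were computed for an earlier graph, and
it picks one whose core has not been touched.

We have not tried to limit the work per update or the arity of the auxiliary
relations. It would be interesting to combine constant depth with work close to
that of the best deterministic sequential algorithms. The maintained set
depends on the last $O(\log^3n)$ changes, and we do not know whether it can be
made a function of the current ordered graph alone.

Denial constraints on three or more facts lead to independent sets in
hypergraphs. Our proof does not cover them, as both the degree reduction in
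Proposition~\ref{prop:spare} and the bound of Lemma~\ref{lem:yyi} are specific
to graphs. Finally, Theorem~\ref{thm:cq} raises the question whether an MIS can
be maintained by conjunctive queries without negation, or even without
quantifiers.

\begin{thebibliography}{99}

\bibitem{ACGMW15}
K.~J. Ahn, G.~Cormode, S.~Guha, A.~McGregor, and A.~Wirth.
Correlation clustering in data streams. In \emph{ICML}, 2015.

\bibitem{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set
problem. \emph{J. Algorithms}, 7(4):567--583, 1986.

\bibitem{ARVX12}
N.~Alon, R.~Rubinfeld, S.~Vardi, and N.~Xie.
Space-efficient local computation algorithms. In \emph{SODA}, 2012.

\bibitem{AOSS18}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear update time.
In \emph{STOC}, 2018.

\bibitem{BE10}
L.~Barenboim and M.~Elkin.
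Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams
decomposition. \emph{Distributed Computing}, 22:363--379, 2010.

\bibitem{BDHSS19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan.
Fully dynamic maximal independent set with polylogarithmic update time.
In \emph{FOCS}, 2019.

\bibitem{BBDFL26}
G.~Blelloch, A.~Brady, L.~Dhulipala, J.~Fineman, and J.~Lo.
Parallel batch-dynamic maximal independent set. arXiv:2604.07515, 2026.

\bibitem{BFS12}
G.~Blelloch, J.~Fineman, and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{SPAA}, 2012.

\bibitem{CHK16}
K.~Censor-Hillel, E.~Haramaty, and Z.~Karnin.
Optimal dynamic distributed MIS. In \emph{PODC}, 2016.

\bibitem{CZ19}
S.~Chechik and T.~Zhang.
Fully dynamic maximal independent set in expected poly-log update time.
In \emph{FOCS}, 2019.

\bibitem{CFZ26}
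H.~Chen, S.~Fan, and T.~Zhang.
Faster dynamic maximal independent set against adaptive adversaries.
arXiv:2611.05932, 2026.

\bibitem{CM05}
J.~Chomicki and J.~Marcinkowski.
Minimal-change integrity maintenance using tuple deletions.
\emph{Inf. Comput.}, 197:90--121, 2005.

\bibitem{Cook85}
S.~A. Cook.
A taxonomy of problems with fast parallel algorithms.
\emph{Information and Control}, 64:2--22, 1985.

\bibitem{DMM24}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
Pruned pivot: Correlation clustering algorithm for dynamic, parallel, and local
computation models. In \emph{ICML}, 2024.

\bibitem{DKMTVZ24}
S.~Datta, A.~Khan, A.~Mukherjee, F.~Tschirbs, N.~Vortmeier, and T.~Zeume.
Query maintenance under batch changes with small-depth circuits.
In \emph{MFCS}, 2024. arXiv:2407.20031.

\bibitem{DKMSZ18}
S.~Datta, R.~Kulkarni, A.~Mukherjee, T.~Schwentick, and T.~Zeume.
Reachability is in DynFO. \emph{J. ACM}, 65(5), 2018.

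\bibitem{DKMTVZ20}
S.~Datta, P.~Kumar, A.~Mukherjee, A.~Tawari, N.~Vortmeier, and T.~Zeume.
Dynamic complexity of reachability: How many changes can we handle?
In \emph{ICALP}, 2020.

\bibitem{DMSVZ19}
S.~Datta, A.~Mukherjee, T.~Schwentick, N.~Vortmeier, and T.~Zeume.
A strategy for dynamic programs: Start over and muddle through.
\emph{Log. Methods Comput. Sci.}, 15(2), 2019.

\bibitem{DS93}
G.~Dong and J.~Su.
First-order incremental evaluation of Datalog queries. In \emph{DBPL}, 1993.

\bibitem{DLM07}
A.~Durand, C.~Lautemann, and M.~More.
A simple proof of the polylog counting ability of first-order logic.
\emph{SIGACT News}, 38(4), 2007.

\bibitem{Ete98}
K.~Etessami.
Dynamic tree isomorphism via first-order updates. In \emph{PODS}, 1998.

\bibitem{Has86}
J.~H{\aa}stad.
Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem{Imm99}
N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

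\bibitem{KW85}
R.~M. Karp and A.~Wigderson.
A fast parallel algorithm for the maximal independent set problem.
\emph{J. ACM}, 32(4):762--773, 1985.

\bibitem{Luby86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM J. Comput.}, 15(4):1036--1053, 1986.

\bibitem{NO08}
H.~N. Nguyen and K.~Onak.
Constant-time approximation algorithms via local improvements.
In \emph{FOCS}, 2008.

\bibitem{PI97}
S.~Patnaik and N.~Immerman.
Dyn-FO: A parallel, dynamic complexity class.
\emph{J. Comput. Syst. Sci.}, 55(2):199--209, 1997.

\bibitem{TVZ23}
F.~Tschirbs, N.~Vortmeier, and T.~Zeume.
Dynamic complexity of regular languages: Big changes, small work.
In \emph{CSL}, 2023.

\bibitem{WY13}
O.~Weimann and R.~Yuster.
Replacement paths and distance sensitivity oracles via fast matrix
multiplication. \emph{ACM Trans. Algorithms}, 9(2), 2013.

\bibitem{YYI09}
Y.~Yoshida, M.~Yamamoto, and H.~Ito.
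An improved constant-time approximation algorithm for maximum matchings.
In \emph{STOC}, 2009.

\bibitem{ZS17}
T.~Zeume and T.~Schwentick.
Dynamic conjunctive queries. \emph{J. Comput. Syst. Sci.}, 88:3--26, 2017.

\end{thebibliography}

\end{document}
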